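\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Fr}{Fr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Modularity of Logan's two fivefolds]{A short proof of the modularity of Logan's two double covers of $\P^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Logan expressed the numbers of $\F_p$-points on two double covers of $\P^5$
through newforms of levels $8$ and $32$. We give short proofs of both formulas
for every odd prime. The first follows from the trace formula for $\Gamma_0(N)$
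by counting chains of $2$-isogenies and making a substitution in a character
sum. The second follows from a linear change of variables and a quartic Jacobi
sum. The same calculations count the points on Logan's quotients of the two
varieties.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
For some varieties over $\Q$, the number of points modulo a varying prime $p$
is given by a formula in powers of $p$, Artin symbols, and Fourier coefficients
of newforms. Such varieties are called modular. They include all elliptic
curves \cite{bcdt} and all rigid Calabi-Yau threefolds \cite{gouvea-yui}, but
explicit examples in higher dimension are scarce. Ahlgren \cite{ahlgren} found
a modular fivefold of level $4$. Logan \cite{logan} found two more, the double
covers $V_8\colon t^2=F_8$ and $V_{32}\colon t^2=F_{32}$ of $\P^5$, where
\begin{align*}
F_8&=\prod_{i=0}^5x_i(x_i+x_{i+1})\qquad(\text{indices modulo }6),\\
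F_{32}&=x_0x_1x_2x_3x_4x_5(x_0+x_1)(x_3+x_5)(x_2+x_4+x_5)\\
&\qquad\times(x_0+x_2-x_4)(x_1-x_2+x_4)(x_2-x_3+x_4).
\end{align*}
Our purpose is to give short proofs of his formulas. We write $[V]_p$ for
$\#V(\F_p)$.

\begin{theorem}[{\cite[Theorem 5]{logan}}]\label{thm:8}
Let $a_p$ and $b_p$ be the $p$th coefficients of the unique newforms on
$\Gamma_0(8)$ of weights $6$ and $4$. For every odd prime $p$,
$$[V_8]_p=\sum_{i=0}^5p^i-a_p-pb_p-\Bigl(\frac{-1}{p}\Bigr)p^2.$$
\end{theorem}

\begin{theorem}[{\cite[Theorem 7]{logan}}]\label{thm:32}
For $j=2,4,6$, let $a_{j,p}$ be the $p$th coefficient of the newform of weight
$j$ and level $32$ with complex multiplication by $\Q(i)$. For every odd
prime $p$,
$$[V_{32}]_p=\sum_{i=0}^5p^i-a_{6,p}-pa_{4,p}-2p^2a_{2,p}.$$
\end{theorem}

Logan fibres both varieties by quotients of products of K3 surfaces. He
compares these surfaces with Kummer surfaces through elliptic fibrations,
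partly by computer. For Theorem~\ref{thm:8} he then appeals to a theorem of
Frechette, Ono, and Papanikolas \cite[Theorem 1.1]{fop}.

Theorem~\ref{thm:8} can also be read as the evaluation of a hypergeometric sum
${}_6F_5(1)$ over $\F_p$. In that form it is a conjecture of Koike, proved in
\cite[Corollary 1.2]{fop}, combined with the evaluation of ${}_4F_3(1)$ by
Ahlgren and Ono \cite{ao}. The method there is to match the class numbers in
the Eichler-Selberg trace formula with Schoof's counts of elliptic curves.
Li, Long, and Tu \cite{llt} place the evaluation in a family, using
hypergeometric Galois representations and analogues of formulas of Clausen and
Whipple. Hoffman, Li, Long, and Tu \cite{hllt} obtain hypergeometric trace
formulas without class numbers. They start from Deligne's form of the trace
formula, identify the sheaves by Katz's rigidity theorem, and compute the
contributions of the elliptic points separately.

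From \cite{fop,logan} we keep the plan of writing $[V_8]_p$ as a twisted second
moment of a K3 character sum, and we follow \cite{hllt} in using Deligne's form
of the trace formula. That general formula is the only deep result that we
quote for Theorem~\ref{thm:8}. What we simplify is the passage from it to
$V_8$, which has two steps.

The first step (Proposition~\ref{prop:new}) is a version of the trace formula
of \cite{fop} for newforms of level $8$. We obtain it by building a cyclic
$8$-isogeny outward from its middle $2$-isogeny, which only requires counting
the roots of two quadratics. The second step (Proposition~\ref{prop:clausen})
is the finite field Clausen identity, known from \cite{gs,ono,aop,eg}. We prove
it by computing one discriminant and making one fractional linear substitution.
Neither step needs class numbers, hypergeometric transformations, rigidity, or
the geometry of surfaces. The curves with $j=1728$ are treated together with
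the others, and their traces never have to be evaluated.

For Theorem~\ref{thm:32}, Logan showed that $V_{32}$ is birational to a quotient
of the product of two K3 surfaces and an elliptic curve. We observe that in
suitable linear coordinates the character sum itself factors, so there are no
exceptional loci to account for.

Corollaries~\ref{cor:q3} and~\ref{cor:g4} recover Logan's formulas for
quotients of $V_8$ and $V_{32}$, and prove three further formulas that he
conjectured. We do not consider his statements about Calabi-Yau resolutions.

\section{Notation}\label{sec:notation}
Throughout, $p$ is an odd prime and $q$ is a power of $p$. We need $q\ne p$
only for Corollary~\ref{cor:q3}.

\begin{definition}
Let $\phi$ be the quadratic character of the finite field in use. All
multiplicative characters vanish at $0$, and a summation variable with no
stated range runs over the whole field. For a form $F$ of degree $12$ in six
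variables over $\F_p$, put
$$\sigma(F)=\sum_{x\in\P^5(\F_p)}\phi(F(x))=\frac1{p-1}\sum_{x\in\F_p^6}\phi(F(x)).$$
\end{definition}

The double cover $t^2=F$ in $\P(6,1,1,1,1,1,1)$ then has
$\sum_{i=0}^5p^i+\sigma(F)$ points over $\F_p$. We use without comment the
elementary identities $\sum_x\phi(x)=0$ and $\sum_x\phi(cx^2+d)=-\phi(c)$ for
$cd\ne0$.

\section{Counting points on double covers and their quotients}\label{sec:count}
The first lemma is a form of a transformation of Williams \cite{williams}. We
regard a polynomial $c_2x^2+c_1x+c_0$ as a binary quadratic form. Its value at
$\infty$ is $c_2$ and its discriminant is $c_1^2-4c_0c_2$, even when $c_2=0$.

\begin{lemma}\label{lem:pencil}
For $H_1,H_2\in\F_q[x]$ of degree at most $2$,
$$\sum_{x\in\P^1(\F_q)}\phi\bigl(H_1(x)H_2(x)\bigr)
=\sum_z\phi\bigl(z\disc(H_1-zH_2)\bigr)+q\sum_{z:\,H_1=zH_2}\phi(z).$$
\end{lemma}

\begin{proof}
For each $x$, the term on the left is the sum of $\phi(z)$ over all $z\in\F_q$
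with $H_1(x)=zH_2(x)$; if $H_2(x)=0$, both are $0$. Now sum over $x$ first.
The form $H_1-zH_2$ has $1+\phi(\disc(H_1-zH_2))$ zeros on $\P^1(\F_q)$, with
$q$ more if it vanishes identically.
\end{proof}

The second lemma is standard and is needed only for the corollaries. Let $G$
be a finite group of linear transformations of $\F_p^6$ preserving $F$, with
$g^2=1$ for all $g\in G$. It acts on $V\colon t^2=F$, fixing $t$. Let $\Fr$
raise all coordinates to the $p$th power, and let $F^g$ be the restriction of
$F$ to the $\F_p$-space $L_g=\{x\in\F_{p^2}^6:\Fr x=gx\}$. This space is the sum
of the $+1$-eigenspace of $g$ in $\F_p^6$ and $\sqrt n$ times the
$-1$-eigenspace, where $n\in\F_p$ is a nonsquare.

\begin{lemma}\label{lem:quot}
We have $[V/G]_p=\sum_{i=0}^5p^i+\frac1{\#G}\sum_{g\in G}\sigma(F^g)$.
\end{lemma}

\begin{proof}
The rational points of $V/G$ are the $G$-orbits in $V(\overline\F_p)$ preserved
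by $\Fr$. Each such orbit accounts for exactly $\#G$ pairs $(P,g)$ with
$\Fr P=gP$. Fix $g$ and take coordinates with respect to a basis of $L_g$.
Then $g^{-1}\Fr$ becomes the usual Frobenius, so the points $P$ paired with $g$
are the rational points of $t^2=F^g$.
\end{proof}

\section{Elliptic curves over finite fields and modular forms}\label{sec:modular}
We first state the trace formula and then extract from it the newforms of
level~$8$.

\begin{definition}\label{def:h}
For an elliptic curve $E/\F_p$ with Frobenius eigenvalues $\rho,\bar\rho$, put
$h_n(E)=\sum_{i=0}^n\rho^i\bar\rho^{\,n-i}$. Since $\rho\bar\rho=p$, we have
\begin{equation}\label{eq:h}
h_2=(\rho+\bar\rho)^2-p,\qquad h_2^2=h_4+ph_2+p^2.
\end{equation}
\end{definition}

\begin{theorem}[Eichler, Shimura, Deligne]\label{thm:trace}
Let $k\ge4$ be even, let $p\nmid N$, and let $c_N$ be the number of
$\F_p$-rational cusps of $X_0(N)$. Then
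$$\tr\bigl(T_p\mid S_k(\Gamma_0(N))\bigr)=-c_N-\Sigma_N,\qquad
\Sigma_N=\sum_{(E,C)}\frac{h_{k-2}(E)}{\#\Aut_{\F_p}(E,C)}.$$
The sum is over the $\F_p$-isomorphism classes of elliptic curves $E/\F_p$ with
a Galois-stable cyclic subgroup $C$ of order $N$.
\end{theorem}

This is the congruence relation of \cite{deligne} combined with the Lefschetz
trace formula. It is written out with these weights, for arbitrary level
structures, in \cite[Theorem 2.1 and its proof]{bdv}. For $N=2,4,8$ all cusps
are rational, and $c_N=2,3,4$ respectively.

\begin{definition}\label{def:bracket}
Write $D=a^2-4b$, and let $U$ be the set of $(a,b)\in\F_p^2$ with $bD\ne0$. For
$(a,b)\in U$, let $E_{a,b}$ be the elliptic curve $y^2=x(x^2+ax+b)$. In this
way $h_n$ becomes a function on $U$. For any function $g$ on $U$, put
$$\langle g\rangle=\frac1{p-1}\sum_{(a,b)\in U}\phi(bD)\,g(a,b).$$
\end{definition}

\begin{proposition}\label{prop:new}
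For even $k\ge4$, the trace of $T_p$ on $S_k^{\rm new}(\Gamma_0(8))$ is
$-\langle h_{k-2}\rangle$. In particular, $\langle h_4\rangle=-a_p$ and
$\langle h_2\rangle=-b_p$.
\end{proposition}

\begin{proof}
A newform of level $2^j$ occurs $n-j+1$ times in level $2^n$ for $n\ge j$
\cite{al}. So the trace on the new space is the combination of the traces in
levels $8,4,2$ with coefficients $1,-2,1$. Since $c_8-2c_4+c_2=0$, we must show
that $\Sigma_8-2\Sigma_4+\Sigma_2=\langle h_{k-2}\rangle$.

Giving a pair $(E,C)$ with $\#C=2^n$ is equivalent to giving a chain of $n$
isogenies of degree $2$ over $\F_p$ that does not backtrack: the kernel of each
link differs from the kernel of the dual of the link before it. As $h_{k-2}$ is
an isogeny invariant, we may evaluate it on any curve in the chain.

Each link is isomorphic to a standard isogeny $E_{a,b}\to E_{-2a,D}$ with
$(a,b)\in U$. Both this isogeny and its dual have kernel generated by $(0,0)$
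\cite[Example III.4.5]{silverman}. To add a link on the right is therefore to
choose a root of $x^2-2ax+D$ in $\F_p$. By duality, to add one on the left is to
choose a root of $x^2+ax+b$. In either case the root determines the new link up
to unique isomorphism. The two discriminants are $16b$ and $D$, so there are
$1+\phi(b)$ and $1+\phi(D)$ choices respectively.

The isomorphisms between standard links are the scalings
$(x,y)\mapsto(c^2x,c^3y)$ with $c\in\F_p^*$. Thus the isomorphism classes of
chains are the orbits of $\F_p^*$ on pairs $(a,b)$ with chosen roots, and the
automorphism groups are the stabilizers. We build a chain of length $2$ from
either of its links, and a chain of length $3$ from its middle link. With
$h=h_{k-2}$, this gives
\begin{align*}
(p-1)\Sigma_2&=\sum_Uh,\\
(p-1)\Sigma_4&=\sum_U(1+\phi(b))h=\sum_U(1+\phi(D))h,\\
(p-1)\Sigma_8&=\sum_U(1+\phi(b))(1+\phi(D))h.
\end{align*}
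Using each expression for $\Sigma_4$ once, we obtain
$\Sigma_8-2\Sigma_4+\Sigma_2=\langle h\rangle$.
\end{proof}

In level $32$ we need only the usual description of the three forms. The form
of weight $j$ is attached to the $(j-1)$st power of the Hecke character of
$y^2=x^3-x$; see \cite[Section 3]{ribet} and \cite[Chapter 18]{ir}. Hence, if
$\pi,\bar\pi$ are the Frobenius eigenvalues of this curve at $p$, then
\begin{equation}\label{eq:cm}
a_{j,p}=\begin{cases}\pi^{j-1}+\bar\pi^{j-1}&\text{if }p\equiv1\bmod4,\\
0&\text{if }p\equiv3\bmod4.\end{cases}
\end{equation}

\section{Character sums attached to K3 surfaces}\label{sec:k3}
Each fivefold leads to a character sum in two variables. We evaluate both sums
by Lemma~\ref{lem:pencil}, beginning with the one for $V_8$.

\begin{definition}\label{def:f}
For $\la\in\F_q^*$, let
$$f_q(\la)=\sum_{uvw=\la}\phi\bigl((1+u)(1+v)(1+w)\bigr)
=\sum_{u,v}\phi\bigl(uv(1+u)(1+v)(uv+\la)\bigr).$$
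Let $\delta=\delta(a)$ be $1$ if $a=0$ and $0$ otherwise.
\end{definition}

\begin{proposition}\label{prop:clausen}
Let $a,b\in\F_q$ and $D=a^2-4b$, with $bD\ne0$. Put $H(x)=x^2+ax+b$ and
$A=\sum_x\phi(xH(x))$. Then
$$A^2-q=\phi(b)f_q\Bigl(\frac D{4b}\Bigr)+\phi(-1)q\delta.$$
\end{proposition}

\begin{proof}
Write the two summation variables in $A^2$ as $x$ and $rx$. This gives
$$A^2=\sum_{r\ne0}\phi(r)\sum_{x\in\P^1(\F_q)}\phi\bigl(H(rx)H(x)\bigr),$$
since the added points $x=0,\infty$ contribute $2\sum_r\phi(r)=0$. The polynomial
$$H(rx)-zH(x)=(r^2-z)x^2+a(r-z)x+b(1-z)$$
has discriminant $\Delta=D(r-z)^2+4bz(1-r)^2$. It vanishes identically just
when $(r,z)=(1,1)$, or when $a=0$ and $(r,z)=(-1,1)$. So by
Lemma~\ref{lem:pencil},
\begin{equation}\label{eq:square}
A^2=q+\phi(-1)q\delta+\sum_{z\ne0}\phi(z)\sum_r\phi(r\Delta).
\end{equation}
We claim that for every $z\ne0$,
\begin{equation}\label{eq:subst}
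\sum_r\phi(r\Delta)=\phi(b)+\sum_u\phi\bigl((1+u)(1+zu)(D+4bzu^2)\bigr).
\end{equation}
For $z=1$ we have $\Delta=a^2(1-r)^2$, and both sides equal $-\phi(a^2)$. For
$z\ne1$, the term $r=z$ contributes $\phi(b)$. The other values of $r$ are
parametrized bijectively by $r=(1+zu)/(1+u)$ with $u\ne-1$. Then $1-r=u(r-z)$,
so $\Delta=(r-z)^2(D+4bzu^2)$, and \eqref{eq:subst} follows.

Now substitute \eqref{eq:subst} into \eqref{eq:square}. The term $\phi(b)$ and
the term $u=0$ do not depend on $z$, so they drop out of the sum over $z$. With
$v=zu$, what remains of that sum is
\[\sum_{u,v\ne0}\phi\bigl(uv(1+u)(1+v)(D+4buv)\bigr)
=\phi(b)f_q\Bigl(\frac D{4b}\Bigr).\qedhere\]
\end{proof}

We turn to the sums for $V_{32}$. Theorem~\ref{thm:32} uses their values at
$c=1$; the other values will serve for the quotients.

\begin{definition}\label{def:m}
For $c\in\F_p^*$, let $m_c(e,w,s)=w(e^2-cw^2)((e+s)^2-cw^2)$, and define sums
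over $\F_p$ by
$$B(c)=\sum_x\phi\bigl(x(cx^2-1)\bigr),\qquad
M(c)=\sum_{e,w}\phi\bigl(m_c(e,w,1)\bigr).$$
\end{definition}

Since $m_c$ is homogeneous of odd degree, rescaling $(e,w)$ gives
\begin{equation}\label{eq:homog}
\sum_{e,w}\phi\bigl(m_c(e,w,s)\bigr)=\phi(s)M(c)\qquad\text{for all }s\in\F_p.
\end{equation}
(For $s=0$, rescaling by a nonsquare changes the sign of the left side.)

\begin{proposition}\label{prop:jacobi}
If $p\equiv3\bmod4$, then $B(c)=0$. If $p\equiv1\bmod4$, let $\chi$ be a
character of $\F_p^*$ of order $4$ and put $J=\sum_z\chi(z)\phi(1-z)$. Then
$$B(c)=\bar\chi(c)J+\chi(c)\bar J,\qquad
M(c)=\bar\chi(-c)J^2+\chi(-c)\bar J^2,$$
and $\{-J,-\bar J\}=\{\pi,\bar\pi\}$.
\end{proposition}

\begin{proof}
The evaluation of the Jacobsthal sum $B(c)$ is classical. If $p\equiv3\bmod4$,
replace $x$ by $-x$. If $p\equiv1\bmod4$, then
$\sum_{x^2=y}\phi(x)=\chi(y)+\bar\chi(y)$, so
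$B(c)=\sum_y(\chi(y)+\bar\chi(y))\phi(1-cy)$, as asserted. In particular
$J+\bar J=B(1)=-\pi-\bar\pi$. Since $J\bar J=p$ \cite[Chapter 8]{ir}, the last
claim follows.

For $M(c)$, apply Lemma~\ref{lem:pencil} in the variable $e$ to
$H_1=(e+1)^2-cw^2$ and $H_2=e^2-cw^2$. These are never proportional, and
$\disc(H_1-zH_2)=4(z+c(1-z)^2w^2)$. The point $e=\infty$ contributes
$\sum_w\phi(w)=0$. Therefore
$$M(c)=\sum_{z\ne0}\sum_w\phi\bigl(wz(z+c(1-z)^2w^2)\bigr)
=\sum_{z\ne0}\phi(1-z)B(-c/z).$$
Here the terms with $z=1$ vanish on both sides, and in the others we have put
$x=(1-z)w$. Inserting the formula for $B$ completes the proof.
\end{proof}

\section{The fivefold of level $8$}\label{sec:8}
\subsection{Proof of Theorem~\ref{thm:8}}
Only points with all $x_i\ne0$ contribute to $\sigma(F_8)$. They are
parametrized by the six ratios $u_i=x_{i+1}/x_i$, subject to $\prod_iu_i=1$, and
$x_i(x_i+x_{i+1})=x_i^2(1+u_i)$. Inverting $u,v,w$ in Definition~\ref{def:f}
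shows that $f_p(1/\la)=\phi(\la)f_p(\la)$. Grouping the points by
$\la=u_0u_1u_2$, we find
\begin{equation}\label{eq:moment}
\sigma(F_8)=\sum_{\la\ne0}f_p(\la)f_p(1/\la)=\sum_{\la\ne0}\phi(\la)f_p(\la)^2.
\end{equation}

Now regard $\la=D/(4b)$ as a function on $U$, so that $a^2=4b(1+\la)$. It takes
each value in $\F_p^*$ exactly $p-1$ times. Indeed, if $\la\ne-1$ then each
$a\ne0$ determines $b$, and if $\la=-1$ then $a=0$ and $b\ne0$ is arbitrary.
Also $\phi(bD)=\phi(\la)$. Hence for every function $g$ on $\F_p^*$,
\begin{equation}\label{eq:avg}
\langle g(\la)\rangle=\sum_{\la\ne0}\phi(\la)g(\la),\qquad
\langle1\rangle=0,\qquad\langle\delta\rangle=\phi(-1),\qquad
\langle\phi(b)\delta\rangle=0.
\end{equation}

The trace of Frobenius of $E_{a,b}$ is $-A$, so Proposition~\ref{prop:clausen}
says that $h_2=\phi(b)f_p(\la)+\phi(-1)p\delta$ on $U$. Squaring and using
\eqref{eq:h}, we get
$$h_4+ph_2+p^2=f_p(\la)^2+2\phi(-1)pf_p(-1)\,\phi(b)\delta+p^2\delta.$$
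Apply $\langle\,\cdot\,\rangle$ to both sides. By Proposition~\ref{prop:new},
\eqref{eq:moment}, and \eqref{eq:avg}, the result is
$$-a_p-pb_p=\sigma(F_8)+\phi(-1)p^2.$$
This is Theorem~\ref{thm:8}.\qed

\begin{remark}
For $p=5$ the values of $f_5$ at $1,2,3,4$ are $5,1,-1,-6$, so
\eqref{eq:moment} gives $\sigma(F_8)=25-1-1+36=59$. As $a_5=-74$ and $b_5=-2$,
the theorem gives $74+10-25=59$ as well.
\end{remark}

\subsection{A quotient of $V_8$}
Let $\iota_3$ fix $t$ and send $x_i$ to $x_{-i}$, and put $Q_3=V_8/\iota_3$.

\begin{corollary}[{\cite[Theorem 6]{logan}}]\label{cor:q3}
For odd $p$ we have $[Q_3]_p=\sum_{i=0}^5p^i-a_p-\phi(-1)p^2$.
\end{corollary}

\begin{proof}
On $L_{\iota_3}$ we have $x_0,x_3\in\F_p$, while $x_5,x_4$ are the conjugates of
$x_1,x_2\in\F_{p^2}$. Scale a point with nonzero coordinates so that
$(x_0,x_1,x_2,x_3)=(1,u,uv,uvw)$, and put $\la=uvw\in\F_p^*$. Then $F_8$ is
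$\la$ times the norm of $(x_1x_2)^2(1+u)(1+v)(1+w)$. The quadratic character of
$\F_{p^2}$ is $\phi$ composed with the norm, so
$$\sigma(F_8^{\iota_3})=\sum_{\la\in\F_p^*}\phi(\la)f_{p^2}(\la)
=\langle f_{p^2}(\la)\rangle.$$
For $(a,b)\in U$, both $b$ and $-1$ are squares in $\F_{p^2}$. Thus
Proposition~\ref{prop:clausen} with $q=p^2$ gives
$$f_{p^2}(\la)=(\rho^2+\bar\rho^2)^2-p^2-p^2\delta=h_4-ph_2+p^2-p^2\delta.$$
Hence $\sigma(F_8^{\iota_3})=-a_p+pb_p-\phi(-1)p^2$. Average this with
$\sigma(F_8)$ and apply Lemma~\ref{lem:quot}.
\end{proof}

\section{The fivefold of level $32$}\label{sec:32}
\subsection{Proof of Theorem~\ref{thm:32}}
Introduce linear coordinates $e,w,s,e',w',s'$ by
\begin{align*}
x_5&=w+e,&x_3&=w-e,&x_2+x_4&=s,\\
x_0&=w'+e',&x_1&=w'-e',&x_2-x_4&=s'.
\end{align*}
The five factors of $F_{32}$ involving $x_3$ or $x_5$ have product
$-2m_1(e,w,s)$. The five involving $x_0$ or $x_1$ have product
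$2m_1(e',w',s')$. The other two give $x_2x_4=(s^2-s'^2)/4$. So
\begin{equation}\label{eq:factor}
F_{32}=(s'^2-s^2)\,m_1(e,w,s)\,m_1(e',w',s').
\end{equation}
Summing over $e,w,e',w'$ by \eqref{eq:homog}, we obtain
$$\sigma(F_{32})=\frac{M(1)^2}{p-1}\sum_{s,s'}\phi\bigl(ss'(s'^2-s^2)\bigr)=M(1)^2B(1).$$
By Proposition~\ref{prop:jacobi}, this is $0$ for $p\equiv3\bmod4$. For
$p\equiv1\bmod4$ it is
$$-(\pi^2+\bar\pi^2)^2(\pi+\bar\pi)
=-(\pi^5+\bar\pi^5)-p(\pi^3+\bar\pi^3)-2p^2(\pi+\bar\pi).$$
In both cases Theorem~\ref{thm:32} follows from \eqref{eq:cm}.\qed

\subsection{Quotients of $V_{32}$}
Let $G_4$ be generated by the involutions $\alpha_1,\alpha_2$ that fix $t$ and
send $(x_0,\dots,x_5)$ to
$$(x_1,x_0,x_4,x_3,x_2,x_5)\quad\text{and}\quad(-x_1,-x_0,x_2,-x_5,x_4,-x_3)$$
respectively. The first formula below is \cite[Theorem 9]{logan}, and the
others are \cite[Conjecture 4]{logan}.

\begin{corollary}\label{cor:g4}
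For odd $p$ we have
\begin{align*}
[V_{32}/G_4]_p&=\textstyle\sum_{i=0}^5p^i-a_{6,p},\\
[V_{32}/\alpha_1]_p=[V_{32}/\alpha_1\alpha_2]_p&=\textstyle\sum_{i=0}^5p^i-a_{6,p}-p^2a_{2,p},\\
[V_{32}/\alpha_2]_p&=\textstyle\sum_{i=0}^5p^i-a_{6,p}-pa_{4,p}.
\end{align*}
\end{corollary}

\begin{proof}
In the new coordinates, $\alpha_1$ negates $e',s'$ and $\alpha_2$ negates
$w,w'$. So the four forms $F_{32}^g$ are obtained by multiplying $e',s'$ by
$\sqrt d$ and $w,w'$ by $\sqrt c$, where $c,d$ run through the square classes of
$\F_p^*$. This changes \eqref{eq:factor} into
$$cd^2(ds'^2-s^2)\,m_c(e,w,s)\,m_{c/d}(e',w',s').$$
As above, the character sum of this form is $\phi(c)M(c)M(c/d)B(d)$, which
vanishes for $p\equiv3\bmod4$. For $p\equiv1\bmod4$, put $J_1=J$ and
$J_{-1}=\bar J$. By Proposition~\ref{prop:jacobi}, the sum is
$$\sum_{j,k,l=\pm1}\chi(c)^{2-j-k}\chi(d)^{k-l}J_j^2J_k^2J_l.$$
For $G_4$, Lemma~\ref{lem:quot} asks for the average over all $c,d\in\F_p^*$.
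Only the terms with $j=k=l$ survive, and they give $J^5+\bar J^5=-a_{6,p}$.

For $\alpha_1$, $\alpha_1\alpha_2$, and $\alpha_2$ we average over the pairs
with $c=1$, $c=d$, and $d=1$. The surviving terms are those with $k=l$, $j=l$,
and $j=k$ respectively. In the first two cases their sum is
$(J^2+\bar J^2)(J^3+\bar J^3)=-a_{6,p}-p^2a_{2,p}$. In the third it is
$(J^4+\bar J^4)(J+\bar J)=-a_{6,p}-pa_{4,p}$.
\end{proof}

\end{document}
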